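\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}

\title[Short proofs of normality under digit dependencies]{Short proofs of normality\\ under digit dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aistleitner, Becher and Carton proved that a real number with uniformly
distributed random digits is almost surely normal if, from each large
position $n$, a stretch of digits much longer than $\log\log n$ is
independent, and that no constant multiple of $\log\log n$ is enough. We give
a simpler proof of this theorem, which uses no tail estimates. Sufficiency
comes from one application of the inequality of arithmetic and geometric
means, and sharpness from the pigeonhole principle. We then deduce their
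theorem on the normality of almost all Toeplitz sequences without linear
forms in logarithms. We also give a short proof of their theorem on absolute
normality, valid for every finite set of primes.
\end{abstract}

\maketitle

\noindent Mathematics Subject Classification: 11K16, 60F15
\bigskip

\section{Introduction and statement of results}

Fix an integer $b\geq2$ and put $A=\{0,\ldots,b-1\}$. A sequence
$a_1,a_2,\ldots$ of digits from $A$ represents the number
\[
 x=0.a_1a_2\ldots=\sum_{n\geq1}a_nb^{-n}.
\]
This number is \emph{simply normal} to base $b$ if each digit has limiting
frequency $1/b$ in the sequence. When $x$ has two expansions both fail this
condition, so we need not choose between them. The number is \emph{normal} to
base $b$ if it is simply normal to base $b^\ell$ for each $\ell\geq1$, and
\emph{absolutely normal} if it is normal to every base.
See~\cite{Bugeaud} for the general theory.

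By Borel's theorem~\cite{Borel}, independent uniform digits almost surely
produce a normal number. The main theorem of Aistleitner, Becher and
Carton~\cite[Theorem~3]{ABC} determines how far the independence can be
weakened. Our purpose is to simplify its proof. Throughout, independence
means mutual independence.

\begin{theorem}\label{thm:main}
Consider sequences $X_1,X_2,\ldots$ of random variables, each uniformly
distributed on $A$, and put $x=0.X_1X_2\ldots$.
\begin{enumerate}[(i)]
\item Let $g:\mathbb N\to\mathbb R$ increase monotonically to infinity. If
\[
 X_n,\ X_{n+1},\ \ldots,\ X_{n+\lceil g(n)\log\log n\rceil}
\]
are independent for every large $n$, then $x$ is almost surely normal to
base~$b$.
\item For each $K>0$ there is such a sequence in which
\[
 X_n,\ X_{n+1},\ \ldots,\ X_{n+\lceil K\log\log n\rceil}
\]
are independent for every large $n$, and yet almost surely $x$ is not simply
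normal to base~$b$.
\end{enumerate}
\end{theorem}

The only earlier proof that we know is the one in~\cite{ABC}. For (i) it cuts
the positions into geometrically growing ranges and each range into blocks.
It applies Hoeffding's inequality to each block, truncates the deviations of
the blocks, applies Markov's inequality to each range, and combines the ranges
by the Borel--Cantelli lemma. We use a single partition into blocks and attach
to each block a positive product $W_k$ of mean one. The only probabilistic
step is that
\[
 \sum_{k\geq1}\frac{W_k}{k\log^2(k+2)}
\]
has finite mean and is therefore finite. The inequality of arithmetic and
geometric means does the rest, and the scale $\log\log$ appears as the
logarithm of the factor $\log^2(k+2)$ that makes the series converge. For (ii)
we keep the idea of~\cite{ABC}, which is to repeat a short random word
throughout each dyadic range. The lower bounds for binomial tails used there
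are replaced by an event whose probability is known exactly.

The ingredients of our proof of (i) are familiar. Products of the form
$\prod(1+tY_n)$, together with the bound $\log(1+y)\geq y-y^2$, are the basis
of the proof of the bounded strong law by Shafer and
Vovk~\cite[Chapter~3]{SV}. The use of convexity to combine independent sums
that depend on one another arbitrarily goes back to
Hoeffding~\cite[Section~5]{Hoeffding}. Strong laws under blockwise
independence were studied by M\'oricz~\cite{Moricz} and
Gaposhkin~\cite{Gaposhkin}. We use no result from these works.

The principal application in~\cite{ABC} concerns Toeplitz sequences, a notion
due to Jacobs and Keane~\cite{JK}. For a nonempty finite set $P$ of primes,
let $T_P$ consist of the digit sequences with $a_{pn}=a_n$ for all $p\in P$
and $n\geq1$. Let $L$ be the set of positive integers with no prime factor
in~$P$, and let $s(n)$ be the largest divisor of $n$ that lies in~$L$. A
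sequence belongs to $T_P$ exactly when $a_n=a_{s(n)}$ for all~$n$. The uniform
measure $\mu$ on $T_P$ is the distribution of the sequence
\[
 \xi_{s(1)},\ \xi_{s(2)},\ \xi_{s(3)},\ \ldots,
\]
where the variables $\xi_s$, $s\in L$, are independent and uniform on~$A$.
The next result is~\cite[Theorem~1]{ABC}, where the case $P=\{2\}$ is credited
to Shen.

\begin{theorem}\label{thm:toeplitz}
For every $b$ and $P$, the number $0.a_1a_2\ldots$ is normal to base $b$ for
$\mu$-almost every sequence $(a_n)$ in $T_P$.
\end{theorem}

The deduction of this result from Theorem~\ref{thm:main} in~\cite{ABC} uses
Tijdeman's theorem~\cite{Tijdeman} on the gaps between integers composed of
given primes, which rests on linear forms in logarithms. We avoid it by
resampling the digits on a set of positions of density zero. After that, it is
enough to know that a common divisor of two integers divides their difference.
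For explicit simply normal elements of $T_P$, see Becher, Marchionna and
Tenenbaum~\cite{BMT}.

The remaining metric theorem of~\cite{ABC} also has a short proof.

\begin{theorem}\label{thm:absolute}
For every $b$ and $P$, the number $0.a_1a_2\ldots$ is absolutely normal for
$\mu$-almost every sequence $(a_n)$ in $T_P$.
\end{theorem}

This is proved for $P=\{2\}$ in~\cite[Theorem~2]{ABC}, with the remark that
the method should extend to all finite~$P$. That proof follows
Cassels~\cite{Cassels} and Schmidt~\cite{Schmidt}, and adapts Schmidt's
quantitative estimate for Riesz products. We follow instead the strategy of
Hochman and Shmerkin~\cite{HS}, in the form used by Hochman~\cite{Hochman} to
prove Host's theorem: subtract conditional expectations, and average what
remains over an irrational rotation. Products like those of Cassels and
Schmidt still occur, but no rate of decay is needed.

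Each of the next three sections proves one theorem. The proof of
Theorem~\ref{thm:main} is entirely contained in Section~\ref{sec:main}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{lemma}\label{lem:means}
Let $K\geq4$ and let $Y_1,Y_2,\ldots$ be random variables with values in
$[-1,1]$. Suppose that for every large $n$ the variables
$Y_n,\ldots,Y_{n+\lceil K\log\log n\rceil}$ are independent and have mean
zero. Then almost surely
\[
 \limsup_{N\to\infty}\frac{|Y_1+\cdots+Y_N|}{N}\leq\frac3{\sqrt K}.
\]
\end{lemma}

\begin{proof}
Choose $n_0\geq3$ so that the hypothesis holds for $n\geq n_0$. Cut the
integers $n\geq n_0$ into consecutive blocks $I_1,I_2,\ldots$ of lengths
$|I_k|=\lceil K\log\log(k+2)\rceil$. The block $I_k$ starts at a position at
least $k+2$, so the variables indexed by it are independent. Let $S_k$ be the
sum of the $Y_n$ over the first $k$ blocks. Its number of terms is
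\[
 N_k=|I_1|+\cdots+|I_k|\sim Kk\log\log k.
\]
Put $t=1/\sqrt K\leq1/2$ and
\[
 W_k=\prod_{n\in I_k}(1+tY_n),\qquad
 Z=\sum_{k\geq1}\frac{W_k}{k\log^2(k+2)}.
\]
Each $W_k$ is positive and has mean one. Hence $\E Z<\infty$, and $Z$ is
almost surely finite. Since $\exp(y-y^2)\leq1+y$ for $|y|\leq1/2$, the
inequality of arithmetic and geometric means gives
\[
 \exp(tS_k-t^2N_k)\leq W_1\cdots W_k
 \leq\Big(\frac{W_1+\cdots+W_k}{k}\Big)^k
 \leq\big(Z\log^2(k+2)\big)^k.
\]
Take logarithms and divide by $tN_k$. Whenever $Z$ is finite we obtain
\[
 \frac{S_k}{N_k}\leq t+\frac{k\big(\log Z+2\log\log(k+2)\big)}{tN_k}
 \longrightarrow t+\frac2{tK}=\frac3{\sqrt K}.
\]
The same argument applies to $(-Y_n)$. Finally, if $N\in I_{k+1}$, then
$Y_1+\cdots+Y_N$ differs from $S_k$ by at most $n_0+|I_{k+1}|=o(N_k)$ terms.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
Fix $\ell\geq1$ and a word $w\in A^\ell$, and let
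\[
 Y_n=\mathbf 1\big(X_{(n-1)\ell+1}\cdots X_{n\ell}=w\big)-b^{-\ell},
\]
where $\mathbf 1$ denotes the indicator of an event. Given $K$, the variables
$Y_n,\ldots,Y_{n+\lceil K\log\log n\rceil}$ are functions of disjoint groups
of digits. Together these groups form $\ell(\lceil K\log\log n\rceil+1)$
consecutive digits, starting at a position at least~$n$. As $g\to\infty$,
these digits are independent for large~$n$, and each of them is uniform. So
Lemma~\ref{lem:means} applies for each $K=4,5,\ldots$, and almost surely
$Y_1+\cdots+Y_N=o(N)$. This says that $w$, read as a digit in base $b^\ell$,
has frequency $b^{-\ell}$ in~$x$. There are countably many words, so $x$ is
almost surely normal to base~$b$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Fix an integer $C\geq K\log b+2$. For $j\geq0$ put
$\ell_j=\lceil\log_b(j+2)\rceil$ and let $V_j$ be a random word of length
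$C\ell_j$, all letters of all these words being independent and uniform
on~$A$. Define the digits $X_n$ in the range $2^j\leq n<2^{j+1}$ to be the
first $2^j$ letters of $V_jV_jV_j\cdots$.

Two positions use the same random letter only if they lie in the same range
and differ by a multiple of its period. The periods do not decrease, so any
$C\ell_j$ consecutive digits starting in the $j$-th range are independent.
This is the required independence, because for $n\geq3$ in that range
\[
 \lceil K\log\log n\rceil+1\leq K\log(j+2)+2\leq C\ell_j.
\]

Let $u_j$ be the most frequent digit among the last $(C-1)\ell_j$ letters
of~$V_j$, taking the smallest in case of a tie. Let $E_j$ be the event that
the first $\ell_j$ letters of $V_j$ all equal~$u_j$. These letters are
independent of $u_j$, so
\[
 \mathbb P(E_j)=b^{-\ell_j}\geq\frac1{b(j+2)}.
\]
The events $E_j$ are independent and the sum of their probabilities diverges.
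By the second Borel--Cantelli lemma, almost surely infinitely many of them
occur. On $E_j$, the pigeonhole principle shows that the proportion of letters
of $V_j$ equal to $u_j$ is at least
\[
 \gamma=\frac1C+\Big(1-\frac1C\Big)\frac1b>\frac1b.
\]
Since $C\ell_j=o(2^j)$, the digit $u_j$ then occurs at least
$(\gamma-o(1))2^j$ times in the $j$-th range. In a simply normal number every
digit occurs $(1/b+o(1))2^j$ times in that range, as one sees by subtracting
its counts below $2^{j+1}$ and below~$2^j$. Hence almost surely $x$ is not
simply normal.
\end{proof}

\section{Proof of Theorem~\ref{thm:toeplitz}}

\begin{proof}[Proof of Theorem~\ref{thm:toeplitz}]
Call a position $n$ \emph{exceptional} if $s(n)\leq\sqrt n$. An integer
$n\leq N$ is determined by $s(n)$ and by the exponents in $n$ of the primes
of~$P$, each of which is at most $\log_2N$. So the number of exceptional
positions up to $N$ is at most
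\[
 \sqrt N\,(1+\log_2N)^{|P|}=o(N).
\]
Let $X_n=\xi_{s(n)}$ if $n$ is not exceptional. At the exceptional positions
let the $X_n$ be new uniform digits, independent of each other and of
the~$\xi_s$.

Suppose that $n\leq i<j\leq n+\sqrt n$ and that $i$ is not exceptional. Then
$s(i)>\sqrt n\geq j-i$, so $s(i)$ does not divide $j-i$, and therefore
$s(i)\neq s(j)$. It follows that $X_n,\ldots,X_{n+\lfloor\sqrt n\rfloor}$ are
independent for every~$n$. By Theorem~\ref{thm:main}, the number
$0.X_1X_2\ldots$ is almost surely normal to base~$b$. Changing the digits on a
set of density zero changes no limiting frequency in any base~$b^\ell$, so
$0.\xi_{s(1)}\xi_{s(2)}\ldots$ is almost surely normal too.
\end{proof}

\section{Proof of Theorem~\ref{thm:absolute}}

Write $e(y)=\exp(2\pi iy)$, and let $r\geq2$ be an integer. We use three
classical facts; see~\cite[Chapters 1 and~4]{Bugeaud}. If $\log r/\log b$ is
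rational, then normality to base $r$ is equivalent to normality to base~$b$.
If $\alpha$ is irrational and $\beta$ is real, then $(n\alpha+\beta)$ is
uniformly distributed modulo one. Finally, by Weyl's criterion, $x$ is normal
to base $r$ if and only if $\sum_{n\leq N}e(hr^nx)=o(N)$ for every integer
$h\geq1$.

Our random number is
\[
 x=\sum_{s\in L}\xi_sM_s,\qquad\text{where}\qquad
 M_s=\sum_{n:\,s(n)=s}b^{-n}=b^{-s}\big(1+O(b^{-s})\big).
\]
The estimate holds because every $n\neq s$ in the last sum is at least~$2s$.

Fix $h\geq1$ and a base $r$ with $\log r/\log b$ irrational. Let $Q$ be the
product of the primes in~$P$, put $B=b^Q$, and write
\[
 hr^n=bB^{d_n+\theta_n},\qquad d_n\in\mathbb Z,\quad 0\leq\theta_n<1.
\]
The sequence $(d_n)$ is nondecreasing and tends to infinity. The sequence
$(\theta_n)$ is uniformly distributed, since $\log_Br$ is irrational.

Fix also an integer $D\geq1$. Implied constants may depend on $b,P,r,h$
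and~$D$. Split $x=y_n+z_n$, where $y_n$ is the sum of the terms $\xi_sM_s$
with $s\leq Q(d_n-D)$. The remaining terms involve only digits at positions
beyond $Q(d_n-D)$, so
\[
 0\leq z_n\leq B^{D-d_n}=O(r^{-n}).
\]
Put
\begin{equation}\label{eq:split}
 c_n=\E\,e(hr^nz_n),\qquad \Delta_n=e(hr^nx)-c_n\,e(hr^ny_n).
\end{equation}

\begin{lemma}\label{lem:delta}
Almost surely, $\Delta_1+\cdots+\Delta_N=o(N)$.
\end{lemma}

\begin{proof}
Let $\mathcal F_n$ be the $\sigma$-algebra generated by the $\xi_s$ with
$s\leq Q(d_n-D)$. Then $y_1,\ldots,y_n$ are $\mathcal F_n$-measurable and
$z_n$ is independent of $\mathcal F_n$, so $\E(\Delta_n\mid\mathcal F_n)=0$.
For $m<n$, the variable $\Delta_m$ differs from the $\mathcal F_n$-measurable
variable $e(hr^my_n)-c_me(hr^my_m)$ by at most $2\pi hr^mz_n=O(r^{m-n})$. As
$|\Delta_n|\leq2$, we get $\E(\Delta_n\overline{\Delta_m})=O(r^{m-n})$, and
hence
\[
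 \E\,|\Delta_1+\cdots+\Delta_N|^2=O(N).
\]
Thus $\sum_k k^{-4}|\Delta_1+\cdots+\Delta_{k^2}|^2$ has finite mean, and its
terms tend to zero almost surely. This proves the claim when $N$ runs through
the squares. Every $N$ is within $O(\sqrt N)$ of a square and the $\Delta_n$
are bounded, so the claim follows.
\end{proof}

\begin{lemma}\label{lem:c}
The number $\varepsilon_D=\limsup_{N\to\infty}\frac1N\sum_{n\leq N}|c_n|$
tends to zero as $D\to\infty$.
\end{lemma}

\begin{proof}
Put
\[
 \varphi(y)=\Big|\frac1b\sum_{a\in A}e(ay)\Big|,\qquad
 F_D(\theta)=\prod_{j=1}^D\varphi(B^{j+\theta}).
\]
The function $\varphi$ is Lipschitz and has period one. It is at most one,
with equality only at the integers. For large $n$ the integers
$s_j=Q(d_n-j)+1$, $1\leq j\leq D$, belong to $L$ and exceed $Q(d_n-D)$. They
satisfy $hr^nb^{-s_j}=B^{j+\theta_n}$, so
$hr^nM_{s_j}=B^{j+\theta_n}+o(1)$ as $n\to\infty$. By the independence of
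the~$\xi_s$,
\[
 |c_n|\leq\prod_{j=1}^D\varphi(hr^nM_{s_j})=F_D(\theta_n)+o(1).
\]
Since $(\theta_n)$ is uniformly distributed,
$\varepsilon_D\leq\int_0^1F_D(\theta)\,d\theta$.

For all but countably many $\theta$ the number $B^\theta$ is irrational. The
distance from $B^{j+\theta}$ to the nearest integer is then never zero.
Whenever it is below $1/(2B)$, it is multiplied by $B$ on passing from $j$ to
$j+1$. So it is at least $1/(2B)$ for infinitely many~$j$, and
$F_D(\theta)\to0$ as $D\to\infty$. Dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absolute}]
By \eqref{eq:split} and Lemma~\ref{lem:delta}, almost surely
\[
 \limsup_{N\to\infty}\frac1N\Big|\sum_{n\leq N}e(hr^nx)\Big|\leq\varepsilon_D
 \qquad\text{for every }D\geq1.
\]
By Lemma~\ref{lem:c} the left side is zero. There are countably many pairs
$(h,r)$, so almost surely $x$ is normal to every base $r$ with
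$\log r/\log b$ irrational. Theorem~\ref{thm:toeplitz} covers the other bases.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC}
C.~Aistleitner, V.~Becher and O.~Carton.
Normal numbers with digit dependencies.
\emph{Trans. Amer. Math. Soc.} 372 (2019), 4425--4446. arXiv:1804.02844.

\bibitem{BMT}
V.~Becher, A.~Marchionna and G.~Tenenbaum.
On simply normal numbers with digit dependencies.
arXiv:2304.06850, 2023.

\bibitem{Borel}
\'E.~Borel.
Les probabilit\'es d\'enombrables et leurs applications arithm\'etiques.
\emph{Rend. Circ. Mat. Palermo} 27 (1909), 247--271.

\bibitem{Bugeaud}
Y.~Bugeaud.
\emph{Distribution Modulo One and Diophantine Approximation}.
Cambridge Tracts in Mathematics 193, Cambridge University Press, 2012.

\bibitem{Cassels}
J.~W.~S. Cassels.
On a problem of Steinhaus about normal numbers.
\emph{Colloq. Math.} 7 (1959), 95--101.

\bibitem{Gaposhkin}
V.~F. Gaposhkin.
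On the strong law of large numbers for blockwise independent and blockwise
orthogonal random variables.
\emph{Theory Probab. Appl.} 39 (1994), 677--684.

\bibitem{Hochman}
M.~Hochman.
A short proof of Host's equidistribution theorem.
arXiv:2103.08938, 2021.

\bibitem{HS}
M.~Hochman and P.~Shmerkin.
Equidistribution from fractal measures.
\emph{Invent. Math.} 202 (2015), 427--479.

\bibitem{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{JK}
K.~Jacobs and M.~Keane.
0-1-sequences of Toeplitz type.
\emph{Z. Wahrscheinlichkeitstheorie Verw. Gebiete} 13 (1969), 123--131.

\bibitem{Moricz}
F.~M\'oricz.
Strong limit theorems for blockwise $m$-dependent and blockwise
quasi-orthogonal sequences of random variables.
\emph{Proc. Amer. Math. Soc.} 101 (1987), 709--715.

\bibitem{Schmidt}
W.~M. Schmidt.
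\"Uber die Normalit\"at von Zahlen zu verschiedenen Basen.
\emph{Acta Arith.} 7 (1961/62), 299--309.

\bibitem{SV}
G.~Shafer and V.~Vovk.
\emph{Probability and Finance: It's Only a Game!}
Wiley, 2001.

\bibitem{Tijdeman}
R.~Tijdeman.
On integers with many small prime factors.
\emph{Compositio Math.} 26 (1973), 319--330.

\end{thebibliography}

\end{document}
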